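# A short proof of the leadership exponent theorem for Gaussian pursuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molchan proved that a stationary Gaussian particle stays ahead of $n$ independent pursuers during $[0,T]$ with probability $\exp\{-(1+o(1))\,T\ln n/d\}$, where $d$ is the integral of its correlation function. We give a short proof. The upper bound uses Gaussian concentration and Jensen's inequality, and the lower bound uses one explicit shift. The proof needs no time discretization and no spectral analysis. It also removes five of the theorem's six side conditions and both restrictions on the relative growth of $T$ and $n$.

## 1. The theorem

Let $X_0,X_1,\dots$ be independent centered stationary Gaussian processes on $\mathbb R$ with continuous paths. Their correlation functions $r_i$ satisfy $r_i(0)=1$, and only finitely many of the $r_i$ are distinct. Assume that
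$$r_0\in L^1(\mathbb R),\qquad d:=\int_{\mathbb R}r_0(t)\,dt>0 .$$
These are the standing assumptions of [M, Theorem 1]. Put
$$p(T,n)=P\{X_i(t)<X_0(t)\ \text{ for all } 0\le t\le T,\ 1\le i\le n\}.$$

**Theorem 1.** *Let $T,n\to\infty$ in any manner.*

*(i) We have $\displaystyle\liminf\frac{\ln p(T,n)}{T\ln n}\ge-\frac1d$.*

*(ii) If also $r_i\in L^1(\mathbb R)$ for all $i\geq 1$, then $\displaystyle\limsup\frac{\ln p(T,n)}{T\ln n}\le-\frac1d$.*

### Previous results

Kesten [K] studied the large-$n$ problem for Brownian particles. For fractional Brownian particles, Li and Shao [LS1, LS2] showed that the probability of no capture by time $T$ is $T^{-\gamma_{n,H}+o(1)}$, where
$$\frac1{d_H}\le\liminf_{n\to\infty}\frac{\gamma_{n,H}}{\ln n}\le\limsup_{n\to\infty}\frac{\gamma_{n,H}}{\ln n}<\infty,\qquad d_H=\frac{2\Gamma(1-H)\Gamma(2H)}{\Gamma(1+H)} .$$
They conjectured that $\gamma_{n,H}\sim\ln n/d_H$.

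Molchan [M, Theorem 1] proved (i) in the range $\ln n\le CT$, assuming that

- (a) $1-r_0(t)\le c|t|^{2H_0}$ near $0$, for some $H_0\in(0,1)$.

He proved (ii) in the range $\ln n\ge c\ln T$, with $c>1$, under the following conditions on the pursuers and on the spectral density $f_0$ of $X_0$:

- (b) $1-|r_i(t)|\ge \min(c_i|t|^{2h_i},\delta_i)$ for $i\ge1$, with positive constants;
- (c) $|r_i|$ has a monotone integrable majorant for $i\ge 1$;
- (d) $f_0(\lambda)\le f_0(0)$ for all $\lambda$;
- (e) $f_0$ has a monotone integrable majorant;
- (f) $\ln f_0$ is locally integrable.

He also remarked, omitting the proof, that the growth restriction in (ii) can be lifted when $r_0\ge0$. I know of no other proof of his theorem.

### What is new

Condition (c) implies $r_i\in L^1$, so Theorem 1 contains Molchan's theorem. Conditions (a), (b), (d), (e), (f) and both growth restrictions are unnecessary. In particular, the leader's spectrum need not be maximal at zero frequency.

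The main contribution is the proof, which is complete in Sections 2–4.

- The upper bound in [M] uses a time grid tuned to $n$, Szegő's theory of Toeplitz determinants, a binomial decomposition and a normal comparison inequality. We replace all of these with one continuous-time estimate, Lemma 2.
- The lower bound in [M] uses a spectral splitting, the Kotelnikov–Shannon expansion, a contour integral, Talagrand's small-ball theorem and estimates for the sinc process. We replace these with a shift in the direction of $\int X_0$. We keep Molchan's block estimate for the pursuers, (6) below, and apply it to the leader as well.

Averaging for the upper bound and shifting for the lower bound is the classical scheme in hard-wall problems; see [BDZ, FFM]. As I recall, time averaging also underlies Li and Shao's bound. Lemma 2 plays the role that a decoupling inequality plays in [FFM]. Its proof uses many independent copies, in the spirit of Gozlan's derivation of Talagrand's transport inequality from concentration [G].

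Two complements follow the proof and are not needed for it. Section 5 treats self-similar particles and gives the Li–Shao conjecture with its original order of limits. Section 6 shows that the Gaussian correlation inequality can be avoided.

## 2. Standard facts

We use three general facts about Gaussian measures. Each is also used, in some form, in [M].

**Concentration** (see [L, B]). Let $G$ be a centered Gaussian vector in a separable Banach space, with $E\,\ell(G)^2\le\sigma^2\|\ell\|^2$ for every continuous linear functional $\ell$. If $F$ is 1-Lipschitz, then $F(G)$ is integrable and, for either sign and all $s\geq0$,
$$P\{\pm(F(G)-EF(G))\ge s\}\le e^{-s^2/(2\sigma^2)}.$$
In $C[0,1]$ one may take $\sigma^2=\max_t EG(t)^2$.

**Correlation inequality** [R]. For a centered Gaussian vector $G$ and closed symmetric convex sets $A,B$,
$$P\{G\in A\cap B\}\ge P\{G\in A\}\,P\{G\in B\}.$$
We apply it only to events of the form $\{\max_I|X|\le c\}$, which are decreasing limits of finite-dimensional events of this type.

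**Shift formula** (Cameron–Martin; see [B]). Let $X$ be a continuous centered Gaussian process on a compact interval, and let $\xi$ be centered and jointly Gaussian with $X$. Put $h(t)=E\,\xi X(t)$ and $v=E\xi^2$. Then, for every Borel set $A$ of paths,
$$P\{X\pm h\in A\}=E\big[1_{\{X\in A\}}\,e^{\pm\xi-v/2}\big].$$
If $A=-A$, the symmetry $(X,\xi)\mapsto(-X,-\xi)$ lets us replace $e^{\pm\xi}$ by $\cosh\xi\ge1$. Hence
$$P\{X-h\in A\}\ge e^{-v/2}\,P\{X\in A\}.\tag{1}$$

We also need two variance computations. By dominated convergence,
$$V(T):=\operatorname{Var}\int_0^TX_0(t)\,dt=\int_{\mathbb R}(T-|s|)_+\,r_0(s)\,ds\sim dT .\tag{2}$$
For compactly supported $f\in L^2$, the inequality $2|f(s)f(t)|\le f(s)^2+f(t)^2$ gives
$$\operatorname{Var}\int fX_i=\iint f(s)f(t)\,r_i(s-t)\,ds\,dt\le\|r_i\|_1\,\|f\|_2^2 .\tag{3}$$

## 3. The upper bound

Put $\Lambda=\max_{i\ge1}\|r_i\|_1<\infty$, and write $\bar x=T^{-1}\int_0^Tx(t)\,dt$. For a standard normal variable $Z$, let
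$$g(y)=E\,(Z-y)_+^2 .$$
The function $g$ is convex and decreasing.

**Lemma 2.** *For every $i\ge1$ and every continuous function $x$ on $[0,T]$,*
$$P\{X_i\le x\text{ on }[0,T]\}\le\exp\Big(-\frac{T\,g(\bar x)}{2\Lambda}\Big).$$

*Proof.* Denote the probability by $\rho$. Take independent copies $G_1,G_2,\dots$ of $X_i$ and set
$$D_N=\Big(\sum_{j=1}^N\int_0^T\big(G_j(t)-x(t)\big)_+^2\,dt\Big)^{1/2}.$$
This is a 1-Lipschitz function of the Gaussian vector $(G_1,\dots,G_N)$ in the Hilbert space $L^2[0,T]^N$. By (3) and independence, concentration applies with $\sigma^2=\Lambda$ for every $N$. Thus
$$\rho^N=P\{D_N=0\}\le\exp\Big(-\frac{(ED_N)^2}{2\Lambda}\Big).\tag{4}$$
By the law of large numbers, $D_N^2/N\to\int_0^Tg(x(t))\,dt$ almost surely. Fatou's lemma, applied to $D_N/\sqrt N$, and Jensen's inequality give
$$\liminf_{N\to\infty}\frac{(ED_N)^2}{N}\ge\int_0^Tg(x(t))\,dt\ge T g(\bar x).$$
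Take $N$th roots in (4) and let $N\to\infty$. ∎

*Proof of Theorem 1(ii).* Let $W$ be a continuous process independent of the pursuers, and let $u\in\mathbb R$. Condition on $W$. On the event $\{\bar W\le u\}$, apply Lemma 2 to each of the $n$ independent pursuers. This gives
$$P\{X_i\le W\text{ on }[0,T],\ 1\le i\le n\}\le P\{\bar W>u\}+\exp\Big(-\frac{nT g(u)}{2\Lambda}\Big).\tag{5}$$

Fix $\theta\in(0,1)$, and take $W=X_0$ and $u=\sqrt{2\theta\ln n}$. By (2), the first term on the right is at most
$$\exp\Big(-\frac{u^2T^2}{2V(T)}\Big)=\exp\Big(-(\theta+o(1))\frac{T\ln n}{d}\Big).$$
For the second term, note that
$$g(u)\ge P\{u+1\le Z\le u+2\}\ge(2\pi)^{-1/2}e^{-(u+2)^2/2}=n^{-\theta+o(1)} .$$
So $ng(u)/\ln n\to\infty$, and the second term is eventually smaller than $e^{-T\ln n/d}$. The upper limit in (ii) is therefore at most $-\theta/d$. Let $\theta\uparrow1$. ∎

## 4. The lower bound

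*Proof of Theorem 1(i).* Write
$$\|x\|=\max_{[0,T]}|x|,\qquad m=\lceil T\rceil,\qquad \mu=\max_{i\ge0}E\max_{[0,1]}|X_i|<\infty .$$
Cover $[0,T]$ by $m$ unit intervals. Concentration on each interval and the correlation inequality give
$$P\{\|X_i\|\le\mu+s\}\ge\big(1-e^{-s^2/2}\big)^m\qquad(i\ge0,\ s>0).\tag{6}$$
Put $a=\mu+\sqrt{2\ln n}$ and $b=\mu+2$. For $n\ge2$ we obtain
$$P\{\|X_0\|\le b\}\prod_{i=1}^nP\{\|X_i\|\le a\}\ge2^{-m}(1-1/n)^{nm}\ge8^{-m}.\tag{7}$$

It remains to lift the leader above level $a$. Fix $\theta\in(0,1)$. Choose $L>0$ such that $\int_Ir_0>\theta d$ for every interval $I\supset[-L,L]$, and set
$$\xi=\frac{a+b}{\theta d}\int_{-L}^{T+L}X_0(s)\,ds .$$
For $0\le t\le T$ we have
$$h(t):=E\,\xi X_0(t)=\frac{a+b}{\theta d}\int_{-L-t}^{T+L-t}r_0(s)\,ds>a+b .$$
By (2),
$$v:=E\xi^2=\frac{(a+b)^2}{\theta^2d^2}\,V(T+2L)\sim\frac{2T\ln n}{\theta^2d}.$$
If $\|X_0-h\|\le b$ and $\|X_i\|\le a$ for $1\le i\le n$, then $X_0>a\ge X_i$ throughout $[0,T]$. By independence, (1) and (7),
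$$p(T,n)\ge8^{-m}e^{-v/2}=\exp\Big(-(1+o(1))\frac{T\ln n}{\theta^2d}\Big).$$
Let $\theta\uparrow1$. ∎

This completes the proof of Theorem 1.

## 5. Complement: self-similar particles

Molchan passes to self-similar processes through a separate transfer theorem [M, Theorem 2]. The arguments above apply to such processes directly, so we do not need that step.

**Theorem 3.** *Let $H>0$, and let $Y_0,Y_1,\dots$ be independent continuous centered Gaussian $H$-self-similar processes on $[0,\infty)$. Suppose that the stationary processes $X_i(s)=e^{-Hs}Y_i(e^s)$ satisfy the hypotheses of Theorem 1(ii). Put*
$$q(T,n)=P\{Y_i-Y_0<1\text{ on }[0,T],\ 1\le i\le n\}.$$
*Then, as $n\to\infty$, uniformly in $T\ge1$,*
$$-\ln q(T,n)\sim\frac{\ln n}{d}\Big(\ln T+\frac{\ln\ln n}{2H}\Big).$$

*Proof.* Fix $\theta\in(0,1)$ and a constant $A\ge1$, to be chosen below. Put
$$\kappa=A\sqrt{\ln n},\qquad S=\ln T+H^{-1}\ln\kappa .$$
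Uniformly in $T\ge1$, we have $S\to\infty$ and $S\sim\ln T+(\ln\ln n)/(2H)$. By self-similarity,
$$q(T,n)=P\{Y_i-Y_0<\kappa\text{ on }[0,e^S],\ 1\le i\le n\}.$$
We use the notation of Sections 3 and 4, with $S$ in place of $T$.

*Upper bound.* The last event implies $X_i(s)\le W(s):=X_0(s)+\kappa e^{-Hs}$ on $[0,S]$. Moreover $\bar W\le\bar X_0+\kappa/(HS)$, and $\kappa/(HS)=o(u)$. Hence (5) gives, as before,
$$\ln q(T,n)\le-(\theta+o(1))\,S\ln n/d .$$

*Lower bound.* Enlarge $\mu$ so that also $E\max_{[0,1]}|Y_i|\le\mu$ for all $i$. Use the norm
$$\|y\|_*=\max_{0\le t\le e^S}\frac{|y(t)|}{\max(1,t^H)} .$$
Then $\|Y_i\|_*$ is the larger of $\max_{[0,1]}|Y_i|$ and $\max_{[0,S]}|X_i|$. Since $EY_i(t)^2\le1$ on $[0,1]$, estimates (6) and (7) hold for $\|Y_i\|_*$ with $m+1$ blocks in place of $m$.

Let $k(t)=E\,\xi Y_0(t)$, so that $k(0)=0$ and $k(t)=t^Hh(\ln t)$ for $t>0$. By (1), the event
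$$\{\|Y_0-k\|_*\le b,\ \ \|Y_i\|_*\le a\text{ for }1\le i\le n\}$$
has probability at least $8^{-m-1}e^{-v/2}$. On this event, $Y_i<Y_0$ on $[1,e^S]$. Since $|h|\le(a+b)\|r_0\|_1/(\theta d)$ everywhere, we also have
$$Y_i-Y_0\le(a+b)\Big(1+\frac{\|r_0\|_1}{\theta d}\Big)\quad\text{on }[0,1].$$
Choose $A$ so large that the right side is less than $\kappa$ for all $n\ge2$. Then
$$\ln q(T,n)\ge-(1+o(1))\,S\ln n/(\theta^2d).$$
Let $\theta\uparrow1$ in both bounds. ∎

For fractional Brownian motion $B_H$,
$$2r_0(t)=e^{-Ht}+e^{Ht}\big(1-(1-e^{-t})^{2H}\big)>0\qquad(t\ge0).$$
Substituting $x=e^{-t}$ and integrating by parts gives
$$\|r_0\|_1=d=2\int_0^1x^{-H}(1-x)^{2H-1}\,dx=d_H .$$
So Theorem 3 applies. It also applies to pursuers $t^{H-H_i}B_{H_i}(t)$ with finitely many distinct $H_i\in(0,1)$. It therefore contains [M, Corollary 3], which treats the range $c\ln\ln T<\ln n\le C\ln T$.

Because Theorem 3 is uniform in $T$, we may also let $T\to\infty$ first. This gives $\gamma_{n,H}\sim\ln n/d_H$, the Li–Shao conjecture in its original form.

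## 6. Complement: avoiding the correlation inequality

The correlation inequality shortens Section 4 but is not essential to it. Here is a proof of Theorem 1(i) whose only Gaussian inputs are concentration and the shift formula. We keep $m,a,\theta,\xi,h,v$ from Section 4 and do not use (6) or (7).

*A deterministic correction.* For $1\le k\le m$, let $N_k$ be the least nonnegative integer such that
$$X_0+a+N_k>\max_{1\le i\le n}X_i\quad\text{on }[k-1,k].$$
With $M_i=\max_{[k-1,k]}|X_i|$, we have $N_k\le1+M_0+(\max_{1\le i\le n}M_i-a)_+$. Concentration and a union bound give, for $s\geq 0$,
$$P\Big\{\max_{1\le i\le n}M_i>a+s\Big\}\le ne^{-(\sqrt{2\ln n}+s)^2/2}\le e^{-s^2/2}.$$
Hence $EN_k^2\le C$ for an integer $C$ independent of $k$, $n$ and $T$.

With probability at least $1/2$, we have $\sum N_k\le\sum N_k^2\le2Cm$. There are $\binom{2Cm+m}{m}\le2^{(2C+1)m}$ nonnegative integer vectors of length $m$ with sum at most $2Cm$. So some deterministic vector $\nu$ satisfies
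$$\sum_k\nu_k^2\le2Cm,\qquad P\{N_k=\nu_k\text{ for all }k\}\ge2^{-(2C+2)m}.\tag{8}$$

*The correction as a shift.* Let $w=\sum_k\nu_k1_{[k-1,k)}$, and write $\hat f(\lambda)=\int f(t)e^{-i\lambda t}dt$. Choose $\delta\in(0,1]$ such that $\hat r_0\ge d/2$ on $[-\delta,\delta]$. The Fejér kernel
$$K(t)=2\Big(\frac{\sin(\delta t/2)}{\delta t/2}\Big)^2$$
is nonnegative, integrable and at least $1$ on $[-1,1]$. Its Fourier transform vanishes outside $[-\delta,\delta]$.

Define a real function $f\in L^2(\mathbb R)$ by $\hat f=\hat K\hat w/\hat r_0$ on $[-\delta,\delta]$ and $\hat f=0$ elsewhere. By Plancherel's identity, $\|f\|_2^2=O(m)$. By (3), $\eta=\int fX_0$ exists as a mean-square limit, and $E\eta^2=O(m)=o(v)$. Moreover,
$$E\,\eta X_0(t)=(r_0*f)(t)=(K*w)(t)\ge\nu_k\qquad(k-1\le t\le k).$$

*Conclusion.* Put $\zeta=\xi+\eta$, $\tilde h(t)=E\,\zeta X_0(t)$ and $\tilde v=E\zeta^2$. Then $\tilde v\sim v$. On the event in (8), $X_0+\tilde h$ exceeds every pursuer throughout $[0,T]$.

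Let $\mathcal E$ be the event defining $p(T,n)$, and fix $\varepsilon>0$. Apply the shift formula conditionally on the pursuers, and then Hölder's inequality:
$$2^{-(2C+2)m}\le E\big[1_{\mathcal E}\,e^{\zeta-\tilde v/2}\big]\le p(T,n)^{\varepsilon/(1+\varepsilon)}\,e^{\varepsilon\tilde v/2}.$$
Thus
$$\ln p(T,n)\ge-(1+\varepsilon)\frac{\tilde v}2-O_\varepsilon(m)=-(1+\varepsilon+o(1))\frac{T\ln n}{\theta^2d}.$$
Let $\varepsilon\downarrow0$ and $\theta\uparrow1$. ∎

## References

[B] V. I. Bogachev, *Gaussian Measures*, American Mathematical Society, 1998.

[BDZ] E. Bolthausen, J.-D. Deuschel and O. Zeitouni, Entropic repulsion of the lattice free field, *Comm. Math. Phys.* 170 (1995), 417–443.

[FFM] N. Feldheim, O. Feldheim and S. Muirhead, Persistence and entropic repulsion of stationary Gaussian fields with spectral singularity at the origin, arXiv:2605.20587 (2026).

[G] N. Gozlan, A characterization of dimension free concentration in terms of transportation inequalities, *Ann. Probab.* 37 (2009), 2480–2498; arXiv:0804.3089.

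[K] H. Kesten, An absorption problem for several Brownian motions, in *Seminar on Stochastic Processes, 1991*, Birkhäuser, 1992.

[L] M. Ledoux, *The Concentration of Measure Phenomenon*, American Mathematical Society, 2001.

[LS1] W. V. Li and Q.-M. Shao, A normal comparison inequality and its applications, *Probab. Theory Related Fields* 122 (2002), 494–508.

[LS2] W. V. Li and Q.-M. Shao, Lower tail probabilities for Gaussian processes, *Ann. Probab.* 32 (2004), 216–242.

[M] G. Molchan, Leadership exponent in the pursuit problem for 1-D random particles, arXiv:2003.01550 (2020).

[R] T. Royen, A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions, *Far East J. Theor. Stat.* 48 (2014), 139–145.
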